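# Optimal (Δ+1)-Coloring in Broadcast Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(\Delta+1)$-coloring in the Broadcast Congested Clique, where in each round every node sends one $O(\log n)$-bit message that all other nodes receive. Constant-round algorithms are known when nodes may send different messages to different recipients. Under the broadcast restriction, the known bounds are $\mathrm{poly}(\log\log n)$ rounds in general and $O(\log^* n)$ rounds for large $\Delta$.

We settle the randomized round complexity of the problem by giving a constant-round algorithm for every $\Delta$. The algorithm also solves $(\Delta+1)$-list coloring.

## 1 Introduction

In distributed graph coloring, each node of an $n$-node graph $G$ knows its own neighbors and must choose a color different from theirs. The benchmark problem, going back to Linial [Lin92], is *$(\Delta+1)$-coloring*: the colors are $1,\dots,\Delta+1$, where $\Delta$ is the maximum degree. In *$(\Delta+1)$-list coloring*, each node instead has a private palette of $\Delta+1$ colors.

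Communication proceeds in synchronous rounds with messages of $O(\log n)$ bits. In the *Congested Clique*, a node may send a separate message to every other node in each round. In the *Broadcast Congested Clique* (BCC), also called the shared blackboard model, it sends a single message that everyone reads. A round of BCC thus carries $O(n\log n)$ bits in total, enough to name only a constant number of neighbors or colors per node.

In the Congested Clique, both coloring problems can be solved in $O(1)$ rounds [CFGUZ19, CDP20, CCDM23]. These algorithms cut the graph into many pieces and send each piece to a different node, which BCC does not allow. The fastest broadcast algorithm that we know of takes $O(\log^3\log n)$ rounds [FGHKN23]. This leaves the following question.

> *Can $(\Delta+1)$-coloring be solved in a constant number of rounds when nodes can only broadcast?*

We show that it can, even with lists.

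> **Theorem 1.** There is a randomized Broadcast Congested Clique algorithm that, with high probability, finds a $(\Delta+1)$-list coloring of any graph in a constant number of rounds. Colors may come from any space $[n^{O(1)}]$.

Each node sends $O(\log n)$ bits during the whole execution. For list coloring, this is within a constant factor of the length of its output. As is standard in this model, local computation is not restricted, and ours is superpolynomial (see Section 2.4).

### 1.1 Background and Related Works

For the Congested Clique, Parter [Par18] and Parter and Su [PS18] reduced the randomized complexity of $(\Delta+1)$-coloring to $O(\log^*\Delta)$ rounds. Chang et al. [CFGUZ19] reached $O(1)$ rounds for $(\Delta+1)$-list coloring, and Czumaj, Davies and Parter [CDP20] did so deterministically. Coy, Czumaj, Davies and Mishra [CCDM23] extended the deterministic bound to (degree+1)-list coloring. Their hierarchy of buckets is the starting point of this paper.

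**Coloring with broadcasts.** Random color trials solve both of our problems in $O(\log n)$ rounds [Joh99]. The closest earlier work is that of Flin, Ghaffari, Halldórsson, Kuhn and Nolin [FGHKN23]. They solve $(\Delta+1)$-coloring in $O(\log^3\log n)$ rounds, and in $O(\log^* n)$ rounds if $\Delta=\Omega(\log^3 n)$. Their algorithm only broadcasts to neighbors, but they note that it also improved the best bound for BCC. It relies on the common palette $[\Delta+1]$, and we know of no earlier sublogarithmic bound for the list version with general $\Delta$.

**Larger messages.** Palette sparsification [ACK19] solves $(\Delta+1)$-coloring in one round with messages of $O(\log^3 n)$ bits. Maximal independent set, in contrast, needs $\Omega(\log\log n)$ rounds even with polylogarithmic messages [AKZ22].

**Tools from earlier work.** Our preprocessing follows an established plan. It uses a sparse–dense decomposition [Ree98, HSS18], slack generation [EPS15, CLP20, HKNT22], and the put-aside sets and synchronized color trials of [HKNT22]. We also use shattering [Bec91, BEPS16], multi-color trials [SW10], short hashed color names [HKMT21, FGHKN23], and the graph reconstruction method of Montealegre, Perez-Salazar, Rapaport and Todinca [MPRT17]. We prove the versions that we need.

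### 1.2 Technical Overview

The key idea of [CCDM23] is to hash colors to the leaves of a tree of buckets, and to put each node in a random bucket at a depth suited to its own degree. Higher-degree nodes have priority. A node then competes only with its higher-degree neighbors in descendant buckets, and all degree ranges can be handled at once. In [CCDM23], the purpose is to make each bucket small enough to send to a single network node.

We use the hierarchy to *compress messages*. After naming its bucket, a node can describe a color inside it accurately enough with $O(\log\log n)$ further bits. It can therefore try $\Theta(\log n/\log\log n)$ colors in one broadcast, although nobody else knows its palette. Nodes at different depths describe colors with different precision. The priority rule makes this harmless, because a node only needs to read descriptions at least as precise as its own. The resulting procedure, BucketColor, colors all nodes whose palettes exceed their degrees by a factor of $\log^3 n$.

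Three difficulties remain.

**From a constant ratio to a polylogarithmic one.** Preprocessing gives only a constant ratio of palette size to degree. Multi-color trials need about $\log^* n$ rounds to amplify it. In our procedure ListTrial, each node instead samples just ten colors. We show that the conflicts between these lists form components of size $O(\log n)$, which everyone can reconstruct from short fingerprints. As in cuckoo hashing [PR04], nearly all components can then be colored from their lists.

With unequal palettes, plain sampling can create large components: a color may be popular among a node's neighbors without the node knowing it. Each node therefore first broadcasts a few *decoy* colors, which its neighbors may not sample. The chance that a popular color escapes the decoys is small enough to cancel the conflicts it would cause.

**Dense clusters with private palettes.** In [HKNT22], a leader hands out distinct colors to its cluster. In BCC the leader cannot publish its palette. Our procedure RankTrial hands out instructions of the form "try your $i$-th color with hash value $j$". Palettes in a cluster are similar, so most nodes interpret such an instruction in the same way.

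**Leftover nodes.** The nodes that we defer form components of polylogarithmic size, which may be too dense to reconstruct. SmallColor uses the priority rule again: in a greedy order, every later neighbor gives a node one spare color. Greedy coloring on short random lists, once forwards and once backwards, reduces the maximum degree by a factor of $\log^{\Omega(1)} n$.

## 2 Preliminaries

The input is a graph $G=(V,E)$ with $V=[n]$. Node $v$ knows its neighborhood $N(v)$ and a palette $\Psi_0(v)\subseteq[n^{O(1)}]$ of $\Delta+1$ colors. Information known to all nodes is *public*. One round makes $\Delta$ public.

If $\Delta$ is at most a constant, the nodes can broadcast the entire input in $O(1)$ rounds. We therefore assume that $\Delta$, and hence $n$, exceeds a sufficiently large constant. *With high probability* (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. Every procedure uses fresh randomness.

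### 2.1 Notation

Logarithms are to base 2. Let $N[v]=N(v)\cup\{v\}$, $d(v)=|N(v)|$ and $d_Y(v)=|N(v)\cap Y|$. For strings, $a\sqsubseteq a'$ means that $a$ is a prefix of $a'$. Set
$$L=\log n,\qquad P=\Delta+1,\qquad \lambda=\min\{\Delta^{1/4},L^{20}\}.$$
We are in the *high-degree case* if $\Delta\ge L^{80}$, and in the *low-degree case* otherwise. A probability is *negligible* if it is at most $\Delta^{O(1)}\exp(-\Omega(\lambda^{1/10}))$. This is $n^{-\omega(1)}$ in the high-degree case and $\Delta^{-\omega(1)}$ in the low-degree case.

A node broadcasts its color as soon as it has one. The *current palette* $\Psi(v)$ is $\Psi_0(v)$ without the colors of the neighbors of $v$, and $p(v)=|\Psi(v)|$. The *slack* of an uncolored node $v$ is $p(v)$ minus its number of uncolored neighbors. Slack starts at $P-d(v)\ge1$ and never decreases.

### 2.2 Concentration and Shattering

**Lemma 2.1** (Chernoff bounds; see [DR98]). *Let $X$ be a sum of independent or negatively associated variables in $[0,b]$, with mean $\mu$. For $a>0$ we have $\Pr[X\ge a]\le(e\mu/a)^{a/b}$, which is at most $2^{-a/b}$ if $a\ge6\mu$. For $0<\eta<1$ we have $\Pr[X\le(1-\eta)\mu]\le\exp(-\eta^2\mu/(2b))$.*

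We need one source of negative association [DR98]. Suppose that each ball independently enters at most one bin, with an arbitrary distribution. If $X_j$ is a nondecreasing function of the set of balls in bin $j$, then the $X_j$ are negatively associated.

**Lemma 2.2** (after [Bec91, BEPS16]). *Let the nodes hold independent random strings, and let $F\subseteq V$ be a random set. Suppose that each event $v\in F$ has negligible probability and is determined by the strings within distance $b=O(1)$ of $v$. Then w.h.p. all components of $G[F]$ have $L^{O(1)}$ nodes.*

*Proof.* In the high-degree case, $F$ is empty w.h.p. Consider the low-degree case. From a connected set of $m\Delta^{2b+1}$ nodes we can greedily pick $m$ nodes that have pairwise distances greater than $2b$ and are connected in $G^{2b+1}$. There are at most $n(e\Delta^{2b+2})^m$ such sets of $m$ nodes. The nodes of such a set belong to $F$ independently, each with probability at most $(2e\Delta^{2b+2})^{-1}$. A union bound with $m=\Theta(L)$ finishes the proof. ∎

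### 2.3 Gathering Small Components

The next lemma is a special case of [MPRT17, Theorem 1]. The proof is their counting argument, applied to one component at a time.

**Lemma 2.3.** *Let $H$ be a graph on a public subset of $V$ in which each node knows its neighbors. Let $s$ and $D$ be public bounds on the component sizes and the degrees of $H$. Suppose that either*

1. *$D=s=O(L)$, or*
2. *$s=L^{O(1)}$ and $D=O(L/\log L)$.*

*Then $H$ can be made public in $O(1)$ rounds, w.h.p.*

*Proof.* In both cases a set of size $s+D$ has at most $n^a$ subsets of size at most $D$, for a constant $a$. Let $f$ be a public random function with values of $\lceil(a+c+2)L\rceil$ bits. Each node $v$ broadcasts $f(v,N_H(v))$.

A *candidate* is a connected graph $Q$ on at most $s$ nodes of $H$, with degrees at most $D$. Accept $Q$ if $f(v,N_Q(v))$ equals the message of $v$ for all $v\in Q$. All components of $H$ are accepted.

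For any other candidate, the set $W=\{w\in Q:N_Q(w)\ne N_H(w)\}$ is nonempty. If $w\in W$ and $u\in N_Q(w)\setminus W$, then $w\in N_Q(u)=N_H(u)$. Thus $N_Q(w)\subseteq W\cup N_H(w)$. So for $|W|=j$ there are at most $n^{(a+1)j}$ choices of $W$ and $(N_Q(w))_{w\in W}$. Each choice matches the messages of $W$ with probability at most $n^{-(a+c+2)j}$. Summing over $j\ge1$, some false candidate is accepted with probability at most $n^{-c}$. ∎

### 2.4 A Note on Randomness and Local Computation

We describe the algorithm with public randomness, which can be removed by Newman's argument [New91]. There are $2^{n^{O(1)}}$ inputs on $n$ nodes. By Hoeffding's inequality and a union bound, there is a table of $n^{O(1)}$ public strings such that using a random entry adds at most $n^{-c}$ to the error on every input. All nodes find the first such table by exhaustive search, and node 1 broadcasts a random index into it.

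Given public randomness, all local computation is polynomial except the search in Lemma 2.3, which is quasi-polynomial.

## 3 The Coloring Algorithm

The algorithm begins with four preparatory procedures. Decompose labels each node *sparse* or *dense* and partitions the dense nodes into clusters. ColorTrial creates slack. PutAside defers a few nodes to help those that gain little slack, and RankTrial colors most of each large cluster. The remaining nodes are colored by SlackColor and SmallColor.

Fix the constants $r=10$ and $k=8r2^r$. The constant $t$ is chosen in Section 4.5.

> **Algorithm 1: Color$(G)$**
> 1. Run Decompose.
> 2. Run ColorTrial.
> 3. $T\gets$ PutAside.
> 4. Run RankTrial. Let $U$ be the set of uncolored nodes outside $T$.
> 5. Each dense node of $U$ joins a uniformly random group among $X_1,\dots,X_t$. Each sparse node of $U$ joins one among $X_{t+1},\dots,X_{2t}$. Let $F$ be the set of failed nodes (Definition 3.1).
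> 6. For $i=1,\dots,2t$, run SlackColor$(X_i\setminus F)$.
> 7. Run SmallColor$(F)$ and then SmallColor$(T)$.

**Definition 3.1.** The *rivals* of a dense node $v\in U$ are its dense neighbors in $U$. The rivals of a sparse node $v\in U$ are all its neighbors in $U$. Let $d'(v)$ be the number of rivals. The *margin* of $v$ is $\mathrm{mar}(v)=p(v)-d'(v)$, evaluated after Step 4. A node $v\in X_i$ **fails** if
$$\mathrm{mar}(v)<\max\{\sqrt\lambda,\ 2k\,d_{X_i}(v)\}.$$

Correctness rests on the following three properties.

**Lemma 3.2.** *Steps 1–5 take $O(1)$ rounds. W.h.p., all components of $G[F]$ and of $G[T]$ have $L^{O(1)}$ nodes.*

**Lemma 3.3.** *Let $Y$ be a public set of uncolored nodes, and let $s=L^{O(1)}$ be a public bound on the component sizes of $G[Y]$. W.h.p., SmallColor$(Y)$ colors $Y$ in $O(1)$ rounds.*

**Lemma 3.4.** *Let $X$ be a public set of uncolored nodes with $p(v)\ge\max\{\sqrt\lambda,2k\,d_X(v)\}$ for all $v\in X$. W.h.p., SlackColor$(X)$ colors $X$ in $O(1)$ rounds.*

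We prove them in Sections 4, 5 and 6, and deduce Theorem 1 in Section 7.

## 4 Decompose, ColorTrial, PutAside and RankTrial

### 4.1 Decompose

We compare neighborhoods and palettes with a single distance. Let $S(v)$ be the disjoint union of $N[v]$, a set of $\Delta-d(v)$ dummy elements belonging only to $v$, and $\Psi_0(v)$. Then $|S(v)|=2P$. Define
$$\delta(u,v)=|S(v)\setminus S(u)|=\tfrac12|S(u)\triangle S(v)|,\qquad \zeta(v)=\Delta-d(v)+\frac1P\sum_{u\in N(v)}\delta(u,v).$$
The function $\delta$ satisfies the triangle inequality. Let $\varepsilon=1/1000$.

Decompose estimates $\delta$ by one-bit min-hashing [Bro97, LK10]. Take a public random ordering of all possible elements, and a public random bit for each element. Node $v$ broadcasts the bit of the first element of $S(v)$. The bits of $u$ and $v$ differ with probability $\delta(u,v)/(2P+\delta(u,v))$. Hence $O(L)$ parallel repetitions make all distances public up to an error of $\varepsilon P/4$, w.h.p. For the rest of Section 4 we fix an outcome in which this holds.

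Each node $v$ now knows $\zeta(v)$ up to an error of $\varepsilon P/4$. It declares itself *dense* if its estimate is at most $3\varepsilon P/4$, and *sparse* otherwise. So dense nodes have $\zeta(v)\le\varepsilon P$, and sparse nodes have $\zeta(v)\ge\varepsilon P/2$.

**Lemma 4.1.** *If $u\ne v$ are dense and $\delta(u,v)\le P/2$, then $|N[u]\cap N[v]|\ge P/2$ and $\delta(u,v)\le P/50$.*

*Proof.* Of the $P$ elements of $S(v)$ that are not colors, at least $P/2$ lie in $S(u)$. They belong to $N[u]\cap N[v]$. By Markov's inequality, at most $P/10$ nodes $w\in N[v]$ have $\delta(v,w)>10\varepsilon P$, and likewise for $u$. Some $w$ is therefore within distance $10\varepsilon P$ of both. ∎

It follows that $\delta(u,v)\le P/2$ is an equivalence relation on dense nodes, and that the public estimates determine it. Its classes are the *clusters*. Any two nodes of a cluster are at most two hops apart in $G$. A cluster is *large* if it has at least $P/2$ nodes.

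For $v$ in a cluster $K$, an *external neighbor* is a dense neighbor outside $K$. Let $\mathrm{ext}(v)$ be the number of external neighbors. For the analysis, let $z_K\in K$ minimize $\zeta$, and let $\sigma_K=\zeta(z_K)$.

**Lemma 4.2.** *Let $K$ be a cluster, $z=z_K$ and $\sigma=\sigma_K$.*

1. *Every $v\in K$ has $\mathrm{ext}(v)\le2\zeta(v)$ and $|K\setminus N[v]|\le2\zeta(v)$. In particular, $|K|\le1.01P$.*
2. *$\sum_{u\in K}\delta(u,z)\le2P\sigma$ and $\sum_{u\in K}\mathrm{ext}(u)\le5P\sigma$.*

*Proof.* The sum $\sum_{u\in N(v)}|S(u)\setminus S(v)|$ is at most $P\zeta(v)$. Each external neighbor contributes more than $P/2$ to it. By Lemma 4.1, each $w\in K\setminus N[v]$ is counted in at least $P/2$ of its terms. This proves (1).

In $\sum_{u\in K}\delta(u,z)$, the neighbors of $z$ contribute at most $P\sigma$. The at most $2\sigma$ nodes of $K\setminus N[z]$ contribute at most $P/2$ each. Finally, $\mathrm{ext}(u)\le\mathrm{ext}(z)+\delta(u,z)$, and summing over $K$ gives at most $2\sigma|K|+2P\sigma\le5P\sigma$. ∎

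### 4.2 ColorTrial

With probability $\alpha=1/400$, independently, each node $v$ picks a uniform color from $\Psi_0(v)$ and broadcasts it. It keeps the color if no neighbor picked the same one.

By Lemma 2.1, at most $P/50$ nodes of any fixed cluster or neighborhood are colored in this step, except with negligible probability.

**Lemma 4.3.** *Let $\zeta(v)\ge\lambda$. Except with negligible probability, after ColorTrial the node $v$ is colored or has slack at least $\alpha^2\zeta(v)/8$.*

*Proof.* Put
$$x=\frac1P\sum_{u\in N(v)}|\Psi_0(v)\setminus\Psi_0(u)|,\qquad y=\frac1P\sum_{u\in N(v)}|N[v]\setminus N[u]|.$$
Then $\zeta(v)\le2(\Delta-d(v))+x+y$. If $\Delta-d(v)\ge\zeta(v)/4$, the initial slack suffices. So assume $x+y\ge\zeta(v)/2$.

For a color $c\notin\Psi_0(v)$, a *witness* is a singleton $\{u\}\subseteq N(v)$ with $c\in\Psi_0(u)$. For $c\in\Psi_0(v)$, a witness is a non-adjacent pair in $N(v)$ whose palettes both contain $c$. Since palettes have equal size, there are $Px$ singleton witnesses, counted over all colors.

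The set $N(v)$ contains $Py$ ordered non-adjacent pairs. Such a pair $(u,w)$ is a witness for at least $P-|\Psi_0(v)\setminus\Psi_0(u)|-|\Psi_0(v)\setminus\Psi_0(w)|$ colors. So there are at least $P^2(y-2x)/2$ pair witnesses, and
$$m:=\sum_c\ \sum_{W\text{ witness for }c}(\alpha/P)^{|W|}\ \ge\ \alpha x+\frac{\alpha^2}2(y-2x)\ \ge\ \frac{\alpha^2}{2}(x+y)\ \ge\ \frac{\alpha^2\zeta(v)}4 .$$

Let $A_c$ indicate that all nodes of some witness for $c$ pick $c$. Let $B_c$ indicate that, for some witness $W$ for $c$, the color is picked by all of $W$ and by a further node of $N(v)\cup N(W)$. If $A_c-B_c=1$, then a witness keeps $c$, and this color adds one to the slack of $v$.

Given that $W$ picks $c$, no further node of $N(v)\cup N(W)$ picks it with probability at least $1-3\alpha$. In that case $W$ is the only witness for $c$ that picks it, and $A_c-B_c=1$. Hence
$$\mathbb E\sum_c(A_c-B_c)\ge(1-3\alpha)m,\qquad \mathbb E\sum_cA_c\le m,\qquad \mathbb E\sum_cB_c\le3\alpha m .$$
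View nodes as balls and colors as bins. Then each of the families $(A_c)$ and $(B_c)$ is negatively associated. By Lemma 2.1, $\sum A_c\ge0.9m$ and $\sum B_c\le0.4m$, except with probability $e^{-\Omega(m)}=e^{-\Omega(\lambda)}$. The slack is then at least $m/2$. ∎

### 4.3 PutAside

An uncolored node $v$ of a large cluster is *eligible* if $\mathrm{ext}(v)\le50\lambda$. Each eligible node *volunteers* independently with probability $30\lambda/P$. In each cluster, consider the volunteers that have no volunteering external neighbor. The first $\lceil3\lambda\rceil$ of them join $T$, or all of them if there are fewer.

No edge of $G[T]$ joins different clusters. So the components of $G[T]$ have at most $\lceil3\lambda\rceil=L^{O(1)}$ nodes.

**Lemma 4.4.** *If $K$ is large and $\sigma_K\le\lambda$, then $|T\cap K|=\lceil3\lambda\rceil$ except with negligible probability.*

*Proof.* Fix an outcome of ColorTrial that colors at most $P/50$ nodes of $K$. By Lemma 4.2, at most $P/10$ nodes of $K$ have $\mathrm{ext}(v)>50\lambda$. Thus at least $0.38P$ are eligible.

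The eligible nodes of $K$ have $O(P\lambda)$ external neighbors in total. Except with negligible probability, $O(\lambda^2)$ of these volunteer. Each such volunteer has at most $50\lambda$ neighbors in $K$. Since $\lambda^3\le P^{3/4}$, at least $P/3$ eligible nodes of $K$ have no volunteering external neighbor.

Condition on the choices outside $K$. These nodes still volunteer independently, and at least $10\lambda$ of them do so in expectation. Lemma 2.1 gives the claim. ∎

### 4.4 RankTrial

For every node $u$ of a large cluster, colored or not, let $\Phi(u)$ be $\Psi_0(u)$ without the colors used in $N[u]$ after ColorTrial. If $u$ is uncolored, this is its current palette. All large clusters run Algorithm 2 simultaneously, with independent public randomness.

> **Algorithm 2: RankTrial, in a large cluster $K$**
> 1. Publicly assign each color to an independent uniform node of $K$. The set $B_j$ of colors assigned to $j$ is the *share* of $j$.
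> 2. Each $j\in K$ broadcasts $n_j=|\Phi(j)\cap B_j|$. This creates the *tickets* $(j,1),\dots,(j,n_j)$.
> 3. Let $K'$ be the set of uncolored nodes in $K\setminus T$. If there are fewer than $|K'|$ tickets, add blank ones until there are $|K'|$. Publicly choose a uniform injection from $K'$ to the tickets.
> 4. A node $u$ with ticket $(j,i)$ broadcasts the $i$-th smallest color of $\Phi(u)\cap B_j$, if it exists. It keeps this color if no neighbor tried the same one.

**Lemma 4.5.** *For a large cluster $K$, except with negligible probability, only $O(\sigma_K+\lambda)$ nodes of $K'$ remain uncolored.*

*Proof.* Write $z=z_K$ and $\sigma=\sigma_K$. Fix outcomes of the earlier procedures in which at most $P/50$ nodes of $K$ were colored, so that $|K'|\ge P/3$.

Let $R=\Phi(z)$ and $D_u=\Phi(u)\triangle R$. A color of $D_u$ lies in $\Psi_0(u)\triangle\Psi_0(z)$ or is used in $N[u]\triangle N[z]$. Thus $|D_u|\le2\delta(u,z)$. Also, $|R|$ is at least the number of uncolored nodes in $N[z]$. Lemma 4.2 gives
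$$\sum_{u\in K}|D_u|\le8\sigma|K|,\qquad |K'|\le|R|+2\sigma. \tag{1}$$

*Disagreement within shares.* Let $w_c$ be the fraction of nodes $u\in K$ with $c\in D_u$. By (1), $\sum_cw_c\le8\sigma$. Define
$$x_j=|(R\cup\Phi(j))\cap B_j|,\qquad y_j=|D_j\cap B_j|+\sum_{c\in B_j}w_c,\qquad Z=\sum_{j\in K}x_jy_j .$$
We have $\mathbb Ex_j\le4$, $\mathbb Ey_j\le5$ and $\sum_j\mathbb Ey_j\le16\sigma$. Conditioned on any one color being in $B_j$, the mean of $x_j$ is at most 5. Hence $\mathbb E[x_jy_j]\le5\,\mathbb Ey_j$, and $\mathbb EZ\le80\sigma$.

Let $\theta=\lambda^{1/10}$. By Lemma 2.1, all $x_j$ and $y_j$ are at most $\theta$, except with negligible probability. With colors as balls, the variables $\min\{x_jy_j,\theta^2\}$ are negatively associated. Their sum exceeds $480\sigma+\lambda$ with probability at most $2^{-\lambda/\theta^2}$. We may therefore fix shares with $Z\le480\sigma+\lambda$. We also fix the colors tried in all other clusters.

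*Spoiled pairs.* Call the share $B_j$ and its tickets *sound* if $D_j\cap B_j=\emptyset$. A sound ticket $(j,i)$ *denotes* the $i$-th color of $R\cap B_j$. This is a bijection between the sound tickets and the colors of $R$ in sound shares.

An unsound share has $y_j\ge1$. So the unsound shares account for at most $Z$ tickets and at most $Z$ colors of $R$. By (1), at most $Z+2\sigma$ tickets are blank.

A pair consisting of a node $u\in K'$ and a ticket is *spoiled* in any of the following cases.

- The ticket is blank or unsound. There are at most $|K|(2Z+2\sigma)$ such pairs.
- The ticket comes from a share $B_j$ that meets $D_u$. There are at most $\sum_jx_j\cdot|K|y_j=|K|Z$ such pairs.
- The ticket denotes a color tried by an external neighbor of $u$. There are at most $\sum_{u\in K}\mathrm{ext}(u)\le5P\sigma$ such pairs.

The number of spoiled pairs is therefore $J=O(P(\sigma+\lambda))$.

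*The random injection.* Let $M\ge P/3$ be the number of tickets, and let $m=\lceil2e^2J/M+\lambda\rceil=O(\sigma+\lambda)$. If $m>M$ the lemma is trivial. Otherwise, any $m$ given pairs all appear in the injection with probability at most $(M-m)!/M!\le(e/M)^m$. So $m$ spoiled pairs appear with probability at most
$$\binom Jm(e/M)^m\le\Big(\frac{e^2J}{mM}\Big)^m\le2^{-\lambda}.$$

Suppose that fewer appear. A node in an unspoiled pair tries the color that its ticket denotes. These colors are distinct, and none is tried by an external neighbor of its holder. Each node in a spoiled pair blocks at most one of them. Hence at most $2m$ nodes of $K'$ remain uncolored. ∎

### 4.5 Properties of $F$

**Lemma 4.6.** *There is an absolute constant $\gamma>0$ such that, for each node $v$, except with negligible probability, $v\notin U$ or $\mathrm{mar}(v)\ge\gamma(d'(v)+\lambda)$.*

*Proof.* Discard the negligible events above that concern $v$, its neighborhood or its cluster, and suppose that $v\in U$. The margin of $v$ equals its slack plus its number of uncolored neighbors that are not rivals. We always have $d'(v)+\lambda\le2P$.

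*Case 1: $v$ is sparse.* Then $\zeta(v)\ge\varepsilon P/2\ge\lambda$, and Lemma 4.3 gives $\mathrm{mar}(v)=\Omega(P)$.

*Case 2: the cluster of $v$ is not large.* Then $v$ has at most $P/2+2\varepsilon P$ dense neighbors. At most $P/50$ of its sparse neighbors are colored, and none is a rival. So $\mathrm{mar}(v)\ge P/4$.

*Case 3: $v$ lies in a large cluster $K$.* Since $\sigma_K\le\zeta(v)$, Lemmas 4.2 and 4.5 give $d'(v)=O(\zeta(v)+\lambda)$. If $\zeta(v)\ge\lambda$, then $\mathrm{mar}(v)=\Omega(\zeta(v))$ by Lemma 4.3. Otherwise $\sigma_K\le\lambda$, and $|T\cap K|\ge3\lambda$ by Lemma 4.4. By Lemma 4.2, $v$ is adjacent to all but $2\lambda$ of these nodes. They are uncolored and are not rivals, so $\mathrm{mar}(v)\ge\lambda$. ∎

*Proof of Lemma 3.2.* Each of Steps 1–5 consists of $O(1)$ broadcasts. The bound for $T$ was shown in Section 4.3.

Set $t=\lceil12k/\gamma\rceil$. Only rivals of $v$ can be neighbors in its group. By Lemma 2.1, their number is at most $6(d'(v)+\lambda)/t$, except with probability $2^{-6\lambda/t}$. Since $\gamma\lambda\ge\sqrt\lambda$, Lemma 4.6 shows that $v$ fails with negligible probability.

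Regard the public randomness of each cluster as held by its smallest node. The clusters are fixed, and the nodes of a cluster are within two hops of each other. So the event $v\in F$ is determined by the randomness within distance $O(1)$ of $v$, and Lemma 2.2 applies. ∎

## 5 SmallColor

Let $Y$ and $s$ be as in Lemma 3.3. We first handle small degrees.

**Lemma 5.1.** *If $Y'\subseteq Y$ is public and $G[Y']$ has maximum degree $O(L^{0.9})$, then w.h.p. $Y'$ can be colored in $O(1)$ rounds.*

*Proof.* Make $G[Y']$ public by Lemma 2.3. Each node $v$ selects $d_{Y'}(v)+1\le s$ colors from its palette. Take $\Theta(L)$ public random maps from colors to $[s^3]$. For a fixed component, each map is injective on every node's selection with probability at least $1-s\binom s2/s^3\ge1/2$.

Each node broadcasts one bit per map, saying whether the map is injective on its selection. W.h.p. every component has a map that works for all its nodes, and it uses the first one. Its nodes broadcast the images of their selections, using $O(L^{0.9}\log L)$ bits each. Everyone computes the same greedy coloring by images, and each node takes the corresponding color. Adjacent nodes have different images, and hence different colors. ∎

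To reduce degrees, we simulate greedy coloring on sampled lists. Greedy coloring on sampled lists also underlies [AY25], and sweeps in opposite directions appear in defective coloring [FK24]. Let $\eta=L^{-0.1}$ and $\ell=\lceil L^{0.3}\rceil$.

> **Algorithm 3: SmallColor$(Y)$**
>
> Set $A\gets Y$, $Z\gets\emptyset$ and $D\gets s$. While $D>L^{0.9}$, perform one sweep in increasing order of ID and one in decreasing order, and then set $D\gets2\eta D$. Finally, color $A$ and then $Z$ by Lemma 5.1.
>
> A *sweep* has four steps.
> 1. Let $X$ be the set of nodes in $A$ with at least $\eta D$ later neighbors in $A$.
> 2. Give every color a public random $\ell$-bit *name*. Each $v\in X$ selects $d_A(v)+1$ palette colors, independently of the names. Let $M(v)$ be the set of their names. Node $v$ broadcasts a list of $\ell$ independent uniform samples from $M(v)$.
> 3. Let $H$ consist of the edges of $G[X]$ whose endpoints have intersecting lists. Make $H$ public by Lemma 2.3.
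> 4. Everyone simulates the following process. In sweep order, each $v\in X$ takes the first name on its list that no earlier $H$-neighbor took. If it gets a name, it adopts a palette color with that name. Otherwise it joins $Z$. Remove $X$ from $A$.

**Lemma 5.2.** *Suppose that $G[A]$ has maximum degree at most $D$, where $L^{0.9}<D\le s$. W.h.p., a sweep takes $O(1)$ rounds, keeps the coloring proper, and adds at most $\lceil L^{0.9}\rceil$ nodes of each component of $G[Y]$ to $Z$.*

*Proof.* Expose the names of the selected colors of $v$ one at a time. For $j=\lceil\eta D/2\rceil\ge L^{0.8}/2$, the probability of $j$ repetitions is at most $((D+1)^2/2^\ell)^j=2^{-\Omega(L^{1.1})}$. So we may fix names such that every $v\in X$ satisfies
$$|M(v)|\ge\eta D/2+(\text{number of earlier neighbors of }v\text{ in }A). \tag{2}$$

A list has $\ell^2=O(L)$ bits. Given the list of $v$, the lists of its neighbors meet it independently, each with probability at most $2\ell^2/(\eta D)$. The expected $H$-degree of $v$ is thus $O(L^{0.7})$. By Lemma 2.1, all $H$-degrees are $O(L/\log L)$ w.h.p., so Lemma 2.3 applies. Adjacent nodes take different names, so the coloring stays proper.

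Now expose the lists in sweep order, and consider the process of Step 4 on the true graph $H$. By (2), whatever the earlier lists are, at least an $\eta/4$ fraction of $M(v)$ is untaken by earlier neighbors. Hence $v$ joins $Z$ with conditional probability at most $(1-\eta/4)^\ell\le\exp(-L^{0.2}/4)$. For $m=\lceil L^{0.9}\rceil$, some component contributes $m$ nodes with probability at most $n\big(s\exp(-L^{0.2}/4)\big)^m=n^{-\omega(1)}$. ∎

*Proof of Lemma 3.3.* A node that stays in $A$ through both sweeps has fewer than $\eta D$ neighbors of larger ID in $A$, and fewer than $\eta D$ of smaller ID. So $D$ always bounds the degrees of $G[A]$. Since $s=L^{O(1)}$ and $2\eta\le L^{-0.05}$, there are $O(1)$ sweeps. At the end, $Z$ has $O(L^{0.9})$ nodes in each component of $G[Y]$. Lemma 5.1 therefore applies to both $A$ and $Z$. ∎

## 6 SlackColor

This section contains the core coloring procedure. Let $X$ be as in Lemma 3.4.

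> **Algorithm 4: SlackColor$(X)$** (Steps 1–4 form ListTrial)
> 1. Each $v\in X$ broadcasts $k$ independent uniform colors from $\Psi(v)$, its *decoys*.
> 2. Let $\Psi^*(v)$ be $\Psi(v)$ without the decoys of the neighbors of $v$. Each $v\in X$ broadcasts a *list* of $r$ independent uniform colors from $\Psi^*(v)$.
> 3. Let $H$ be the graph on $X$ that joins adjacent nodes with intersecting lists. Make $H$ public by Lemma 2.3.
> 4. A component of $H$ is *good* if its nodes can take pairwise distinct colors from their lists, and *bad* otherwise. Color each good component by the first such assignment. Let $Y$ be the union of the bad components.
> 5. Run SmallColor$(Y)$ in the low-degree case, and BucketColor$(Y)$ in the high-degree case.

We have $|\Psi^*(v)|\ge p(v)-k\,d_X(v)\ge p(v)/2$. Step 4 creates no conflict, because adjacent nodes in different components of $H$ have disjoint lists.

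### 6.1 ListTrial

In Sections 6.1 and 6.2, all nodes belong to $X$, and palettes are those at the start of SlackColor.

**Definition 6.1.** A *pattern* $Q$ is a set of nodes together with a tuple in $\Psi(v)^r$ for each of its nodes $v$. Its number of nodes is $|Q|$. It *occurs* if these tuples are the lists drawn in Step 2.

Two nodes with tuples *conflict* if they are adjacent and their tuples share a color. A pattern is *connected* if its conflicts connect it. It is *bad* if its tuples have no system of distinct representatives. Two patterns are *separated* if they have no common node and there is no conflict between them.

The *shadow* of $Q$ is
$$\mathrm{Sh}(Q)=\{(u,c):\ u\in X,\ c\in\Psi(u),\ c\text{ is in the tuple of a neighbor of }u\text{ in }Q\}.$$
For a set $A$ of such pairs, let $w(A)=\sum_{(u,c)\in A}1/p(u)$. For patterns $Q$ and $Q_0$, define
$$\mu(Q\mid Q_0)=\exp\!\big(-k\,w(\mathrm{Sh}(Q)\setminus\mathrm{Sh}(Q_0))\big)\prod_{v\in Q}\Big(\frac2{p(v)}\Big)^r .$$

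**Lemma 6.2.** *Node-disjoint patterns $Q_1,\dots,Q_m$ all occur with probability at most $\prod_i\mu(Q_i\mid Q_1\cup\dots\cup Q_{i-1})$.*

*Proof.* Let $Q$ be their union. The product telescopes to $\mu(Q\mid\emptyset)$. If $Q$ occurs, then no node $u$ has a decoy $c$ with $(u,c)\in\mathrm{Sh}(Q)$. Let $a_u$ be the number of such colors $c$ for $u$. The decoys avoid all of them with probability
$$\prod_u(1-a_u/p(u))^k\le\exp(-k\,w(\mathrm{Sh}(Q))).$$
Given the decoys, the lists are independent, and the list of $v$ takes any given value with probability at most $(2/p(v))^r$. ∎

The next lemma is the main technical step. It shows that the factor contributed by the decoys pays for all the ways in which a component can grow. Let $q=\lambda^{-4}/4$.

**Lemma 6.3.** *Fix a pattern $Q_0$ and a node $x$. Let $\mathcal Q$ be the set of connected patterns that contain $x$ and are separated from $Q_0$. Then*

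1. *$\sum_{Q\in\mathcal Q,\ |Q|=j}\mu(Q\mid Q_0)\le2^{r+3}8^{-j}$ for every $j\ge1$;*
2. *$\sum_{Q\in\mathcal Q\text{ bad}}4^{|Q|}\mu(Q\mid Q_0)\le q$.*

*Proof.* We compare $\mu$ with the output distribution $\pi$ of an auxiliary process that grows a pattern $Q'$. The process starts with $x$ and a uniform tuple in $\Psi(x)^r$. While $\mathrm{Sh}(Q')\setminus\mathrm{Sh}(Q_0)$ contains an unexamined pair, it examines the first such pair $(u,c)$ as follows.

- If $u\in Q'$, nothing happens.
- Otherwise, it tosses a coin with heads probability $\tau/(1+\tau)$, where $\tau=k/p(u)$.
- On heads, it adds $u$ to $Q'$. The tuple of $u$ has $c$ in a uniformly random position. Its other $r-1$ entries, the *free* entries, are independent and uniform in $\Psi(u)$.

Fix $Q\in\mathcal Q$. Consider a run in which every added node receives its tuple from $Q$, and the coin for $(u,c)$ is heads exactly when $u\in Q$ and $c$ is in its tuple.

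This run outputs $Q$. Otherwise, by connectivity, some $u\in Q\setminus Q'$ conflicts through a color $c$ with a node of the final $Q'$. Then $(u,c)\in\mathrm{Sh}(Q')$. Moreover $(u,c)\notin\mathrm{Sh}(Q_0)$, because $Q$ is separated from $Q_0$. So $(u,c)$ was examined and $u$ was added, a contradiction.

Each coin in this run belongs to a different pair of $\mathrm{Sh}(Q)\setminus\mathrm{Sh}(Q_0)$. It contributes a factor $1/(1+\tau)\ge e^{-\tau}$ to the probability of the run. Each added node $u\ne x$ contributes a further factor of at least $\tau\cdot r^{-1}p(u)^{-(r-1)}=(k/r)\,p(u)^{-r}$. Therefore
$$\pi(Q)\ge\exp\!\big(-k\,w(\mathrm{Sh}(Q)\setminus\mathrm{Sh}(Q_0))\big)\,(k/r)^{|Q|-1}\prod_{v\in Q}p(v)^{-r}.$$
Since $k/r=8\cdot2^r$, this says that
$$\mu(Q\mid Q_0)\le2^{r+3}\,8^{-|Q|}\,\pi(Q). \tag{3}$$
Part (1) follows, because $\pi$ is a probability distribution.

Suppose that every added node $u\ne x$ has a free entry that appears in no earlier tuple. These entries, together with any entry of $x$, are distinct representatives. So if the output is bad and has $j$ nodes, then one of the first $j$ nodes drew all its free entries from the at most $rj$ colors seen before. This has probability at most $j(rj/\sqrt\lambda)^{r-1}$. With $r=10$, inequality (3) bounds the sum in part (2) by
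$$2^{13}\sum_{j\ge1}2^{-j}\,j\,(10j)^9\,\lambda^{-9/2}=O(\lambda^{-9/2}).$$
This is at most $q$, since $\lambda$ is sufficiently large. ∎

**Corollary 6.4.** *W.h.p., all components of $H$ have $O(L)$ nodes, and ListTrial takes $O(1)$ rounds.*

*Proof.* By Lemmas 6.2 and 6.3(1), the component of a given node has at least $j$ nodes with probability $O(8^{-j})$. Take $j=\Theta(L)$ and apply Lemma 2.3. ∎

### 6.2 Properties of $Y$

Distinct components of $H$, together with their lists, are separated connected patterns that occur. We use this fact in both degree cases.

**Lemma 6.5.** *In the low-degree case, w.h.p. all components of $G[Y]$ have $O(L)$ nodes.*

*Proof.* Here $q=1/(4\Delta)$. Fix a node $x$. If $x\in Y$, explore its component in $G[Y]$ as follows. Let $Q_1$ be the component of $x$ in $H$. On finding $Q_i$, append the at most $\Delta|Q_i|$ neighbors of its nodes to a queue, in a fixed order. Then remove entries from the queue until one lies in a bad component not found so far. Call this component $Q_{i+1}$, and let $g_{i+1}\ge1$ be the number of entries removed. Stop when the queue runs out.

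The resulting record is $(Q_1,g_2,Q_2,\dots,g_m,Q_m)$. The part of the record before $Q_i$ determines a node of $Q_i$. Also, $\sum_ig_i\le\Delta\sum_i|Q_i|$. So every record with $\sum_i|Q_i|\ge j$ satisfies
$$1\le2^{-j}\prod_{i=1}^m4^{|Q_i|}\prod_{i=2}^m2^{-g_i/\Delta}.$$

Multiply this by the bound of Lemma 6.2, and sum over all records, starting from the last coordinate. Each sum over $Q_i$ gives a factor of at most $q$, by Lemma 6.3(2). Each sum over $g_i$ gives at most $\sum_{g\ge1}2^{-g/\Delta}\le2\Delta$. Hence $x$ lies in a component of $G[Y]$ with at least $j$ nodes with probability at most
$$2^{-j}\sum_{m\ge1}q(2\Delta q)^{m-1}\le2^{-j}.$$
Take $j=\Theta(L)$. ∎

**Lemma 6.6.** *In the high-degree case, w.h.p. every $v\in Y$ has at least $L^3(d_Y(v)+1)$ palette colors left after ListTrial.*

*Proof.* Here $q\le L^{-80}$ and $p(v)\ge L^{10}$. By Lemmas 6.2 and 6.3(2), any $m$ given nodes lie in distinct bad components with probability at most $q^m$. Let $m=\lceil6q\,p(v)+L^2\rceil$. The neighbors of $v$ meet $m$ bad components with probability at most
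$$\binom{d_X(v)}mq^m\le2^{-m}\le2^{-L^2}.$$
With Corollary 6.4, w.h.p. $d_Y(v)=O(mL)=O(p(v)/L^7)$. At least $p(v)-d_X(v)\ge p(v)/2$ colors remain, and this exceeds $L^3(d_Y(v)+1)$. ∎

### 6.3 BucketColor

Palettes now refer to the time after ListTrial. The nodes of $Y$ broadcast their palette sizes. Let $N^+(v)$ be the set of neighbors $u\in Y$ for which $(p(u),u)$ is lexicographically larger than $(p(v),v)$. Let $l(v)=\lceil\log p(v)\rceil$ and $\beta=\lfloor3\log L\rfloor$, and let $C$ be a sufficiently large constant.

> **Algorithm 5: BucketColor$(Y)$**
> 1. Give each color $c$ a public random string $h(c)$ of $\lceil\log P\rceil$ bits.
> 2. Each $v\in Y$ picks a uniform string $b(v)$ of length $l(v)-\beta$, its *bucket*. Its *cells* are the $2^\beta$ extensions of $b(v)$ of length $l(v)$. A cell $a$ is *usable* if $a\sqsubseteq h(c)$ for some $c\in\Psi(v)$.
> 3. Node $v$ samples $m=\lceil CL/\log L\rceil$ usable cells, independently and uniformly. It announces them by broadcasting $b(v)$ and their $\beta$-bit suffixes.
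> 4. A cell of $v$ is *blocked* if it is a prefix of a cell announced by a node of $N^+(v)$. Node $v$ chooses an unblocked cell $a$ among those it announced, and takes a color $c\in\Psi(v)$ with $a\sqsubseteq h(c)$.

**Lemma 6.7.** *If $p(v)\ge L^3(|N^+(v)|+1)$ for all $v\in Y$, then w.h.p. BucketColor colors $Y$ in $O(1)$ rounds.*

*Proof.* The hypothesis gives $l(v)\ge\beta$, so the buckets are well defined. Each node sends $O(L+m\beta)=O(L)$ bits.

Suppose that $v$ and $u\in N^+(v)$ take the same color $c$. Both chosen cells are prefixes of $h(c)$, and $l(v)\le l(u)$. The cell of $v$ is then blocked, a contradiction. So the coloring is proper. It remains to show that every node finds an unblocked cell.

Fix $v$ and $b(v)$. Since $2^{l(v)}<2p(v)$, each cell is usable with probability at least $1-e^{-1/2}>1/3$. With colors as balls, these events are negatively associated. So w.h.p. at least $2^\beta/4\ge L^3/8$ cells are usable.

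A node $u\in N^+(v)$ can block a cell of $v$ only if $b(v)\sqsubseteq b(u)$. These events are independent, and each has probability $2^{\beta-l(v)}\le L^3/p(v)$. In expectation at most one of them holds, and by Lemma 2.1, w.h.p. at most $L$ hold. Each announced cell blocks at most one cell of $v$, so at most $Lm\le L^2$ cells are blocked.

Condition on $h$, on all buckets, and on the samples of all other nodes. All samples of $v$ are blocked with probability at most $(8/L)^m\le n^{-C/2}$. A union bound over $v$ completes the proof. ∎

*Proof of Lemma 3.4.* By Corollary 6.4, ListTrial colors $X\setminus Y$ in $O(1)$ rounds. In the low-degree case, $Y$ is colored by Lemmas 6.5 and 3.3. In the high-degree case, it is colored by Lemmas 6.6 and 6.7. ∎

## 7 Proof of the Main Theorem

*Proof of Theorem 1.* Run Algorithm 1. By Lemma 3.2, Steps 1–5 take $O(1)$ rounds, and they keep the coloring proper by construction. Each node can check whether it failed, so one more round makes $F$ public.

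Consider $v\in X_i\setminus F$ at the moment SlackColor$(X_i\setminus F)$ starts. The dense groups precede the sparse groups. Thus every neighbor of $v$ colored since Step 4 is a rival of $v$, and
$$p(v)\ge\mathrm{mar}(v)\ge\max\{\sqrt\lambda,\ 2k\,d_{X_i}(v)\}.$$
Lemma 3.4 therefore applies to each of the $2t=O(1)$ calls in Step 6.

After Step 6, only $F\cup T$ is uncolored. By Lemma 3.2, the components of $G[F]$ and of $G[T]$ have $L^{O(1)}$ nodes. By Lemma 3.3, Step 7 colors both sets in $O(1)$ rounds.

There are $O(1)$ procedure calls, and each succeeds w.h.p. Finally, Section 2.4 removes the public randomness at the cost of $O(1)$ further rounds. ∎

## References

- [ACK19] S. Assadi, Y. Chen, S. Khanna. Sublinear algorithms for (Δ+1) vertex coloring. SODA 2019.
- [AKZ22] S. Assadi, G. Kol, Z. Zhang. Rounds vs communication tradeoffs for maximal independent sets. FOCS 2022.
- [AY25] S. Assadi, H. Yazdanyar. Simple sublinear algorithms for (Δ+1) vertex coloring via asymmetric palette sparsification. SOSA 2025.
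- [Bec91] J. Beck. An algorithmic approach to the Lovász local lemma I. *Random Structures & Algorithms*, 1991.
- [BEPS16] L. Barenboim, M. Elkin, S. Pettie, J. Schneider. The locality of distributed symmetry breaking. *J. ACM*, 2016.
- [Bro97] A. Broder. On the resemblance and containment of documents. Compression and Complexity of Sequences, 1997.
- [CCDM23] S. Coy, A. Czumaj, P. Davies, G. Mishra. Optimal (degree+1)-coloring in Congested Clique. ICALP 2023; arXiv:2306.12071.
- [CDP20] A. Czumaj, P. Davies, M. Parter. Simple, deterministic, constant-round coloring in the Congested Clique. PODC 2020.
- [CFGUZ19] Y.-J. Chang, M. Fischer, M. Ghaffari, J. Uitto, Y. Zheng. The complexity of (Δ+1) coloring in Congested Clique, massively parallel computation, and centralized local computation. PODC 2019.
- [CLP20] Y.-J. Chang, W. Li, S. Pettie. Distributed (Δ+1)-coloring via ultrafast graph shattering. *SIAM J. Computing*, 2020.
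- [DR98] D. Dubhashi, D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures & Algorithms*, 1998.
- [EPS15] M. Elkin, S. Pettie, H.-H. Su. (2Δ−1)-edge-coloring is much easier than maximal matching in the distributed setting. SODA 2015.
- [FGHKN23] M. Flin, M. Ghaffari, M. M. Halldórsson, F. Kuhn, A. Nolin. Coloring fast with broadcasts. SPAA 2023; arXiv:2304.09844.
- [FK24] M. Fuchs, F. Kuhn. Simpler and more general distributed coloring based on simple list defective coloring algorithms. arXiv, 2024.
- [HKMT21] M. M. Halldórsson, F. Kuhn, Y. Maus, T. Tonoyan. Efficient randomized distributed coloring in CONGEST. STOC 2021.
- [HKNT22] M. M. Halldórsson, F. Kuhn, A. Nolin, T. Tonoyan. Near-optimal distributed degree+1 coloring. STOC 2022.
- [HSS18] D. G. Harris, J. Schneider, H.-H. Su. Distributed (Δ+1)-coloring in sublogarithmic rounds. *J. ACM*, 2018.
- [Joh99] Ö. Johansson. Simple distributed Δ+1-coloring of graphs. *Information Processing Letters*, 1999.
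- [Lin92] N. Linial. Locality in distributed graph algorithms. *SIAM J. Computing*, 1992.
- [LK10] P. Li, A. C. König. b-bit minwise hashing. WWW 2010.
- [MPRT17] P. Montealegre, S. Perez-Salazar, I. Rapaport, I. Todinca. Graph reconstruction in the Congested Clique. arXiv:1706.03107.
- [New91] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters*, 1991.
- [Par18] M. Parter. (Δ+1) coloring in the Congested Clique model. ICALP 2018.
- [PR04] R. Pagh, F. F. Rodler. Cuckoo hashing. *J. Algorithms*, 2004.
- [PS18] M. Parter, H.-H. Su. Randomized (Δ+1)-coloring in O(log* Δ) Congested Clique rounds. DISC 2018.
- [Ree98] B. Reed. ω, Δ, and χ. *J. Graph Theory*, 1998.
- [SW10] J. Schneider, R. Wattenhofer. A new technique for distributed symmetry breaking. PODC 2010.
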